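\documentclass[11pt,reqno,tbtags,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{url}

\title[Concentration for arbitrary vertex degrees]
{Concentration in random graphs with arbitrary given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60C05; 60E15, 60J10}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dd{\mathbf d}
\newcommand\gnd{G(n,\dd)}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\snorm[1]{\lVert#1\rVert_{\mathrm s}}
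\newcommand\Es{\E_{\mathrm s}}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\ind[1]{\boldsymbol1\{#1\}}
\newcommand\gb{\beta}
\newcommand\gam{\gamma}
\newcommand\gl{\lambda}
\newcommand\gf{\varphi}
\newcommand\gL{\Lambda}
\newcommand\gD{\Delta}

\begin{document}

\begin{abstract}
We consider the uniformly random simple graph with given degrees
$d_1,\dots,d_n$. We prove that every parameter that changes by at most $1$
under a switching has variance at most $C\sum_i d_i\log(2d_i)$, and has
exponential tails on the corresponding scale. The constant $C$ is absolute,
and nothing is assumed about the degree sequence. Thus, up to a
logarithmic factor, the variance bound known for the configuration model
survives conditioning on simplicity, however unlikely this event is. The
logarithm is not needed for regular graphs or for dense graphs. The same
results hold for bipartite graphs, i.e., for $0$--$1$ matrices with arbitrary
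row and column sums.

The proof is based on a weighted inequality of Efron--Stein type for
resampling two vertices at a time. It uses neither the configuration model
nor any enumeration formula.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $\dd=(d_1,\dots,d_n)$ be a graphical sequence, let $\gnd$ be uniformly
distributed over the simple graphs with these degrees, and let
$m:=\frac12\sum_i d_i$ be the number of edges. We ask how much a parameter
of $\gnd$ can fluctuate.

For the multigraph given by the configuration model \cite{Bollobas} there is
a simple answer, valid for all degrees. If a parameter changes by $O(1)$ when
two edges are switched, then a martingale argument shows that its
fluctuations are $O(\sqrt m)$; see Wormald \cite[Theorem 2.19]{Wormald}. This
switching inequality is one of the basic tools of the subject.

For the simple graph, one usually conditions the multigraph on having no
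loops or multiple edges. The probability of this event stays away from $0$
exactly when $\sum_i d_i^2=O(m)$ \cite{JansonSimple}, and in this range much
is known. In particular, Janson \cite{JansonNormal,JansonSwitch} showed, under
a second moment condition, that the numbers of tree components and the size
of the giant component in $\gnd$ are asymptotically normal on the scale
$\sqrt m$. (See also \cite{BarbourR} for the multigraph and \cite{Imai} for
error bounds.) He remarks in \cite[Section 2]{JansonNormal} that other methods
would be needed without the second moment.

Indeed, outside this range, conditioning does not even give the order of the
fluctuations. If the multigraph is simple with probability $e^{-h}$, then the
switching inequality gives only $O\bigl(\sqrt{m(1+h)}\bigr)$. This can suffice
for a law of large numbers, as in \cite{BollobasRiordan}. However, $h$ is a
power of $n$ for power law degrees with exponent between $2$ and $3$, and is
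of order $d^2$ for sparse $d$-regular graphs.

Direct results for the simple graph have required special degree sequences or
special parameters. Tikhomirov and Youssef \cite{TY} proved a sharp Poincar\'e
inequality, and thus concentration on the right scale, for regular bipartite
graphs of degree at most a small power of $n$. Robertson \cite{Robertson}
studies the switch chain when $m$ is at least of the order of the eighth power
of the maximum degree. For numbers of edges between vertex sets, local
statistics and subgraph counts, see e.g.\ \cite{BH,CGJ,Mehrdad,SS}. For
completely general degree sequences, there are structural results on the giant
component \cite{JPRR,ARY}, and the switch chain was recently shown to mix in
polynomial time, by Fu, Qin and Wang \cite{FQW} for bipartite graphs and in
\cite{OpenAI} for all graphs. The spectral gap of that chain, however,
gives in general only the trivial bound $O(m)$ for the fluctuations; see
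Example \ref{Egap}.

Our purpose is to prove a switching inequality for $\gnd$ that holds for
\emph{every} degree sequence. We show that the fluctuations are always
$O(\sqrt{m\log m})$, and more precisely
$O\bigl(\sqrt{\sum_i d_i\log(2d_i)}\bigr)$, with exponential tails
(Theorem \ref{T1}). The degrees may be sparse, dense or a mixture of the two,
they may have tails of any weight, and the sequence may lie arbitrarily close
to the boundary of the set of graphical sequences. For most such sequences
no asymptotic formula for the number of graphs is needed or used. The theorem
concerns the size of the fluctuations; we do not prove a limit law
in this generality (see Section \ref{Sopen}).

The idea of the proof is as follows. A \emph{trade} between two vertices
redistributes at random the neighbours that they do not share
\cite{Verhelst,CBS}. We let every pair of vertices trade at a rate equal to the
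larger of their degrees, and we expand the square of the generator $L$ of this
process. The special choice of rates makes the terms from intersecting pairs
add up to something non-negative (Section \ref{Sint}). The terms from disjoint
pairs yield a positive gain for each pair (Sections \ref{Sdis}--\ref{Smainlemma}).
The gain depends on the pair and on the graph, and it may be small, so $L$
need not have a large spectral gap. We therefore keep the gains as weights, and
obtain by duality a weighted Poincar\'e inequality (Theorem \ref{T3}).
Finally, a counting argument valid in every graph shows that small gains
are too rare to matter (Lemma \ref{Lcount}).

\begin{remark}
Bounding a spectral gap by squaring the generator and reducing to three sites
is a known method, see Caputo \cite{Caputo}, and Fu, Qin and Wang \cite{FQW}
used a reduction to three rows for trades with equal rates. Lemma \ref{L3} is
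essentially their three-row inequality; we include a short proof. With equal
rates, Lemmas \ref{L3}, \ref{Ldis} and \ref{Lcut}(i) lead to a polynomial
spectral gap, and for this conclusion the credit belongs to \cite{FQW,OpenAI}.
The duality step is a discrete form of the $L^2$ method of H\"ormander
\cite{Hormander}, cf.\ \cite{BL}, and the passage to exponential tails is that
of Aida and Stroock \cite{AS}. What we add is the choice of rates, the
identification of the gains, and the counting lemma.
\end{remark}

\section{Notation}\label{Snot}

\subsection{The two models}
We treat two cases together. In the \emph{general case}, the vertex set $[n]$
forms a single \emph{class}, and $\Omega$ is the set of all simple graphs with
degrees $\dd$. In the \emph{bipartite case}, $[n]$ is divided into two classes,
of sizes $n_1$ and $n_2$, and $\Omega$ is the set of all simple graphs with
degrees $\dd$ in which every edge joins the two classes. We assume that
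$\Omega\ne\emptyset$ and, without loss of generality, that all $d_v\ge1$. The
vertices are numbered so that the degrees are non-increasing within each class.
The largest and smallest degrees are denoted by $\gD$ and $\delta$.

We give $\Omega$ the uniform distribution; $\P$, $\E$, $\Var$,
$\ip{\cdot,\cdot}$ and $\norm{\cdot}$ refer to this distribution and to
$L^2(\Omega)$. All functions are real-valued.

A \emph{switching} replaces two edges $ai$ and $bj$ by two non-edges $aj$ and
$bi$, where $a,b,i,j$ are distinct and $a,b$ are in the same class. Any two
graphs in $\Omega$ are joined by a sequence of switchings \cite{Hakimi,Ryser}.
A function $f$ on $\Omega$ is \emph{$1$-Lipschitz} if no switching changes it
by more than $1$.

\subsection{Trades and slices}\label{SStrade}
A \emph{pair} is a set $p=\{a,b\}$ of two vertices in the same class. We always
write it with $a<b$, so that $d_a\ge d_b$, and we often write $ab$ for $p$
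in subscripts. Given $G\in\Omega$, a vertex outside
$p$ is a \emph{token} (of $p$) if it has exactly one neighbour in $p$, and it is
\emph{free} if it has none. Let $W=W_p$ be the set of tokens, let $X=X_p$ be the
set of tokens adjacent to $b$, and let
\[
 \nu=\nu_p:=|W_p|,\qquad \gb=\gb_p:=|X_p|.
\]
Note that $\gb\le\nu/2$ and $\gb\le d_b$.

The \emph{$p$-slice} of $G$ consists of the graphs obtained by joining any
$\gb$ of the tokens to $b$ and the other tokens to $a$, leaving everything else
unchanged. The $p$-slices partition $\Omega$, and we identify a slice with the
family of all $\gb$-subsets $X$ of $W$. We write $\Es$ and $\snorm{\cdot}$ for
the mean and the $L^2$-norm on a given slice. Let $P_p$ be conditional
expectation given the $p$-slice, and let $Q_p:=I-P_p$. These are orthogonal
projections, and $Q_p$ vanishes on slices with $\gb=0$.

For distinct tokens $i,j$, let $\tau_{ij}$ be the map of the slice to itself that
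exchanges the neighbours of $i$ and $j$ in $p$. This is a switching if exactly
one of $i,j$ belongs to $X$, and otherwise nothing happens. Every switching
arises in this way. We write
$D_{ij}\gf:=\gf-\gf\circ\tau_{ij}$.

For each vertex $c\notin p$ in the class of $p$, define
\begin{align}
 t_c&:=\text{the number of free neighbours of $c$},\label{tc}\\
 U_c&:=\{i\in W: i\ne c\text{ and $i$ is not adjacent to $c$}\}.\label{Uc}
\end{align}
Both are constant on each $p$-slice. Sums over $c$ involving $t_c$ or $U_c$
are over these vertices.

\subsection{Weights}\label{SSweights}
Real numbers $w_1,\dots,w_n$ are \emph{admissible weights} if $w_v\ge d_v$ for
all $v$ and they are non-increasing within each class. The main example is
$w_v=d_v$. For a pair $p=\{a,b\}$ we let $w_p:=\max(w_a,w_b)=w_a$, and we define
the following functions on $\Omega$:
\begin{equation}\label{KN}
 K_p:=\sum_c\min(t_c,\gb_p),\qquad N_p:=K_p+\sum_{i\in X_p}w_i,
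\end{equation}
and
\begin{equation}\label{gL}
 \gL_p:=\begin{cases}
 N_p,&\gb_p\le1,\\
 P_pN_p=K_p+\dfrac{\gb_p}{\nu_p}\displaystyle\sum_{i\in W_p}w_i,&\gb_p\ge2.
 \end{cases}
\end{equation}
Thus $N_p\ge\gb_p$ and $\gL_p\ge\gb_p$. We interpret $0/0$ as $0$.

\section{Main results}\label{Smain}

The results in this section are proved in Section \ref{Spf}. Let
\begin{equation}\label{H}
 H=H(\dd):=\sum_{v=1}^n d_v\log_2(2d_v),
\end{equation}
so that $2m\le H\le 2m\log_2(2\gD)$.

\begin{theorem}\label{T1}
There are absolute constants $C,c>0$ such that the following holds for every
degree sequence, in both the general and the bipartite case. If $f$ is
$1$-Lipschitz, then
\begin{equation}\label{t1var}
 \Var f\le CH
\end{equation}
and
\begin{equation}\label{t1tail}
 \P\bigl(|f-\E f|\ge t\bigr)\le 4\exp\bigl(-ct/\sqrt H\bigr),\qquad t\ge0.
\end{equation}
\end{theorem}

Other choices of weights give bounds without a logarithm.

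\begin{theorem}\label{T2}
In \eqref{t1var} and \eqref{t1tail}, $H$ may be replaced by
\begin{enumerate}
\item[(i)] $n^2$ in the general case, and $n_1n_2$ in the bipartite case;
\item[(ii)] $n\gD^2/\delta$ in the general case.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rorder}
Consequently $\Var f=O(m)$, as in the configuration model, in each of the
following cases:
\begin{enumerate}
\item[(a)] $\sum_v d_v\log d_v=O(m)$. This includes the power law sequences
$d_v\asymp(n/v)^{1/(\tau-1)}$ for every exponent $\tau>2$.
\item[(b)] $\gD=O(\delta)$, in the general case. This includes regular graphs
of any degree.
\item[(c)] $m\ge\varepsilon n^2$ for a fixed $\varepsilon>0$, with no further
condition on the degrees.
\end{enumerate}
In these cases, any limit in distribution of $(f-\E f)/\sqrt m$ holds with
convergence of all moments, by \eqref{t1tail}.
\end{remark}

\begin{remark}\label{Rsharp}
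The order $m$ cannot be improved unless almost all edges are nearly
deterministic. Let $I_e$ be the indicator of the edge $e$. For any signs
$\varepsilon_e=\pm1$, the function $\frac14\sum_e\varepsilon_eI_e$ is
$1$-Lipschitz, and the average of its variance over all choices of signs is
$\frac1{16}\sum_e\Var I_e$. For $d$-regular graphs, for example, this equals
$\frac m{16}\bigl(1-\frac d{n-1}\bigr)$.
\end{remark}

\begin{example}\label{Eparameters}
A switching changes each of the following by at most an absolute constant:
the number of components; the number of components isomorphic to a given graph;
the independence, matching and domination numbers; the sizes of a maximum cut
and a minimum bisection; and the number of edges between two given vertex sets.
Since a switching adds a symmetric matrix of rank $2$ to the adjacency matrix,
the same holds for its rank and for its number of eigenvalues in a given
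interval. Hence all these parameters have standard deviation
$O\bigl(\sqrt{m\log(2\gD)}\bigr)$, uniformly over all degree sequences.
Similarly, the number of vertices in components with more than $k$ vertices has
standard deviation $O(k\sqrt H)$.
\end{example}

Theorems \ref{T1} and \ref{T2} are derived from the following inequality, which
applies to arbitrary functions.

\begin{theorem}\label{T3}
Let $C_0:=3456$. For every degree sequence, all admissible weights and every
function $u$ on $\Omega$,
\begin{equation}\label{t3}
 \Var u\le C_0\sum_p w_p\,\E\Bigl[\frac{(u-z_p)^2}{\gL_p};\ \gb_p\ge1\Bigr],
\end{equation}
where, for each pair $p$, $z_p$ is any function that is constant on every
$p$-slice, for example $z_p=P_pu$.
\end{theorem}

For a random perfect matching, with $d_v=w_v=1$, we have $\gL_p=n-3$ whenever
$\gb_p=1$. Then \eqref{t3} is, up to the constant, the sharp Poincar\'e
inequality for random transpositions. In general it is essential that $\gL_p$
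may vary with $p$.

\begin{example}\label{Egap}
Take a perfect matching on $r$ vertices. Add two adjacent vertices joined to all
these $r$ vertices, and attach one new leaf to each of the two. Every graph with
the same degrees has this form, for some perfect matching and one of the two
ways to attach the leaves. If every switching is performed at rate $1$, then the
leaves form a two-state chain, so the spectral gap is at most $2$. On the other
hand, there are $\Theta(m^2)$ possible switchings. The spectral gap thus yields
only $\Var f=O(m^2)$ for $1$-Lipschitz $f$.
\end{example}

\section{Intersecting pairs}\label{Sint}

In Sections \ref{Sint}--\ref{Smainlemma} we fix admissible weights and a
function $g$ on $\Omega$, and write
\begin{equation}\label{L}
 \gf_p:=Q_pg,\qquad L:=\sum_p w_pQ_p .
\end{equation}
Our aim is a lower bound for
\begin{equation}\label{L2}
 \norm{Lg}^2=\sum_{p,q}w_pw_q\ip{\gf_p,\gf_q}.
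\end{equation}
We begin with the terms where $p\cap q\neq\emptyset$.

\begin{lemma}[cf.\ \cite{FQW}]\label{L3}
If $a,b,c$ are distinct vertices in the same class, then
\begin{equation}\label{l3}
 \ip{\gf_{ab},\gf_{ac}}+\ip{\gf_{ab},\gf_{bc}}+\ip{\gf_{ac},\gf_{bc}}\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $T:=Q_{ab}+Q_{ac}+Q_{bc}$. Then \eqref{l3} says that
$\ip{g,T^2g}\ge\ip{g,Tg}$. Since $T$ is positive semidefinite, it suffices to
show that $T$ has no eigenvalue in $(0,1)$, i.e., that $P_{ab}+P_{ac}+P_{bc}$
has no eigenvalue in $(2,3)$.

Call $a,b,c$ the \emph{sites}. We condition on all edges that do not meet the
sites, on the number of sites adjacent to each other vertex, and on the number
of edges between the sites. The three trades preserve these data. An outside
vertex adjacent to exactly one site is regarded as a \emph{particle} placed at
that site. An outside vertex adjacent to exactly two sites is regarded as a
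\emph{hole} placed at the third. If the sites span exactly one edge, we add one
more hole, placed at the site not on this edge. If they span exactly two edges,
we add one more particle, placed at their common endpoint.

The degree of a site equals a constant plus its number of particles minus its
number of holes. Hence the conditioned graph is a uniformly random placement of
labelled particles and holes on the three sites, such that this difference has a
prescribed value $\delta_x$ at each site $x$. Moreover, $P_{ab}$ is conditional
expectation given the content of the site $c$, and similarly for $P_{ac}$ and
$P_{bc}$.

Suppose that $(P_{ab}+P_{ac}+P_{bc})h=\mu h$ with $h\neq0$ and $\mu>2$. Let $h_x$
be the conditional expectation of $h$ given the content of $x$. Then
$\mu h=h_a+h_b+h_c$, and thus
\begin{equation}\label{eig}
 (\mu-1)h_a=\E\bigl(h_b+h_c\mid\text{the content of }a\bigr),
\end{equation}
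and similarly for $b$ and $c$.

Let $\ell$ be the largest absolute change of any $h_x$ when one particle in the
content of $x$ is replaced by another particle, or one hole by another hole.
Exchanging the positions of the two objects couples the two conditional
distributions in \eqref{eig}, in such a way that exactly one of the other sites
is changed, by one replacement. Hence $(\mu-1)\ell\le\ell$, and so $\ell=0$.
Thus $h_x$ depends only on the number $u_x$ of particles at $x$.

The distribution of $(u_a,u_b,u_c)$ is proportional to $\prod_x q_x(u_x)$ on the
triples with the given sum, where $q_x(u):=1/\bigl(u!\,(u-\delta_x)!\bigr)$ for
$u\ge\max(0,\delta_x)$. In particular, the possible values of $u_x$ form an
interval. Compare the distributions of $(u_b,u_c)$ given $u_b+u_c=s$ and given
$u_b+u_c=s+1$. The ratio $q_c(s+1-u)/q_c(s-u)$ increases with $u$, so $u_b$ is
stochastically larger in the second case, and by symmetry so is $u_c$
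(cf.\ \cite{Efron}). Consequently, in the quantile coupling of $u_b$, exactly one
of $u_b,u_c$ changes, and it changes by $1$. If now $\ell'$ is the largest of the
differences $|h_x(u+1)-h_x(u)|$, then \eqref{eig} gives $(\mu-1)\ell'\le\ell'$.
Hence every $h_x$ is constant, so $h$ is constant and $\mu=3$.
\end{proof}

\begin{lemma}\label{Lint}
We have
$\sum_{p,q:\,p\cap q\ne\emptyset}w_pw_q\ip{\gf_p,\gf_q}\ge0$,
where the terms with $p=q$ are included.
\end{lemma}

\begin{proof}
The terms with $p\cup q=\{a,b,c\}$, where $a<b<c$, add up to
\[
 2w_a^2\ip{\gf_{ab},\gf_{ac}}
 +2w_aw_b\bigl(\ip{\gf_{ab},\gf_{bc}}+\ip{\gf_{ac},\gf_{bc}}\bigr).
\]
By Lemma \ref{L3}, this is at least $2w_a(w_a-w_b)\ip{\gf_{ab},\gf_{ac}}$. The
term with $p=q=\{a,b\}$ is at least $w_a(w_a-w_b)\norm{\gf_{ab}}^2$. Hence, with
$b$ and $c$ ranging over the class of $a$, the whole sum is at least
\begin{multline*}
 \sum_a w_a\sum_{b,c>a}\bigl(w_a-\max(w_b,w_c)\bigr)\ip{\gf_{ab},\gf_{ac}}\\
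 =\sum_a w_a\int_0^{w_a}\Bigl\lVert\sum_{b>a:\,w_b<t}\gf_{ab}\Bigr\rVert^2\,dt\ge0.
 \qedhere
\end{multline*}
\end{proof}

\section{Disjoint pairs}\label{Sdis}

Let $p=\{a,b\}$ and $q=\{i,j\}$ be disjoint pairs, and let $k_{pq}$ be the number
of edges between them. This number is preserved by both trades. Let $M_{pq}$ be
the event that the edges between $p$ and $q$ are exactly two disjoint edges.
Equivalently, $i$ and $j$ are tokens of $p$ and exactly one of them is in $X_p$.
Let $\tau$ be the involution of $\Omega$ that switches these two edges (keeping
them between $p$ and $q$) on $M_{pq}$, and is the identity elsewhere. It
preserves both the $p$-slices and the $q$-slices. On $M_{pq}$, let $y_{pq}$ be the
average of $\gf_p$ over the intersection of $M_{pq}$ with the current $p$-slice;
outside $M_{pq}$, let $y_{pq}:=0$.

\begin{lemma}\label{Ldis}
For disjoint pairs $p$ and $q$,
\begin{equation}\label{ldis}
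 \ip{\gf_p,\gf_q}\ge\bigl\lVert\ind{k_{pq}=1}Q_q\gf_p\bigr\rVert^2
 +\tfrac14\norm{g-g\circ\tau}^2-\tfrac12\norm{y_{pq}}^2-\tfrac12\norm{y_{qp}}^2.
\end{equation}
\end{lemma}

\begin{proof}
We condition on $k=k_{pq}$, on all edges not meeting $p\cup q$, on whether $ab$
and $ij$ are edges, and on the numbers of neighbours that each other vertex has
in $p$ and in $q$. Both trades preserve these data, so it suffices to prove
\eqref{ldis} for the conditional distribution.

The graph is now described by a triple $(A,Y,Z)$. Here $A$ is the set of edges
between $p$ and $q$, $Y:=X_p\setminus q$, and $Z:=X_q\setminus p$; thus $Y$ and
$Z$ are subsets of two fixed sets. The only constraints are that $|A|=k$ and that
$|Y|+\deg_A(b)$ and $|Z|+\deg_A(j)$ have prescribed values. In particular, $Z$
determines $\deg_A(i)$ and $\deg_A(j)$. It follows that
\[
 P_p=\E(\,\cdot\mid Z),\qquad P_q=\E(\,\cdot\mid Y).
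\]

\emph{Case 1: $k\ne2$.}
Then $A$ is determined by $(\deg_A(b),\deg_A(j))$, which ranges over a product
set. Hence $Y$ and $Z$ are independent, and $P_p$ and $P_q$ commute. Thus
$\ip{\gf_p,\gf_q}=\norm{Q_q\gf_p}^2$, while the last three terms in \eqref{ldis}
vanish.

\emph{Case 2: $k=2$.}
Now $(\deg_A(b),\deg_A(j))$ equals $(1,1)$ for the two matchings, and it equals
$(0,1)$, $(2,1)$, $(1,0)$, $(1,2)$ for the four other choices of $A$. The event
$E_Y:=\{\deg_A(b)=1\}$ is determined by $Y$, and the event
$E_Z:=\{\deg_A(j)=1\}$ is determined by $Z$. At least one of them holds, and
$E_Y\cap E_Z=M_{pq}$. They generate a partition into at most three atoms, and on
each atom $Y$ and $Z$ are independent. Moreover, $Y$ has the same distribution on
the two atoms contained in $E_Y$, and $Z$ has the same distribution on the two
atoms contained in $E_Z$.

Let $V_0$ be the space of functions that are constant on the atoms. By the
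properties just stated, $P_p$ and $P_q$ preserve $V_0$, and hence also
$V_0^\perp$. If $h\in V_0^\perp$, then $P_qh$ is a function of $Y$ with mean $0$ on
each atom, and thus $P_pP_qh=0$. Consequently, on $V_0^\perp$, the operator
$Q_pQ_q=I-P_p-P_q$ is an orthogonal projection. Its range contains all functions
$h$ with $h\circ\tau=-h$, since $\tau$ preserves $Y$ and $Z$. Writing $g=g_0+g_1$
with $g_0\in V_0$ and $g_1\in V_0^\perp$, we obtain
\begin{equation}\label{g1}
 \ip{Q_pg_1,Q_qg_1}\ge\tfrac14\norm{g-g\circ\tau}^2 .
\end{equation}

The complement of $E_Z$ is a single atom and is determined by $Z$, so $Q_pg_0$
vanishes there. Similarly $Q_qg_0$ vanishes outside $E_Y$. Hence the product of
these two functions vanishes outside $M_{pq}$. On $M_{pq}$, the function $Q_pg_0$
equals the constant $\E(\gf_p\mid M_{pq})=\E(y_{pq}\mid M_{pq})$, and similarly for
$q$. By Jensen's inequality,
\begin{equation}\label{g0}
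 \ip{Q_pg_0,Q_qg_0}\ge-\tfrac12\norm{y_{pq}}^2-\tfrac12\norm{y_{qp}}^2 .
\end{equation}
Adding \eqref{g1} and \eqref{g0} gives \eqref{ldis}.
\end{proof}

The last three terms in \eqref{ldis} are treated in Section \ref{Sslice}. The
first term is useful because two tokens of $p$ can be exchanged by a detour
through a free vertex. For a function $\gf$ on a $p$-slice, define, recalling
\eqref{tc}--\eqref{Uc},
\begin{equation}\label{F1}
 F_1(\gf):=\sum_{c:\,U_c\neq\emptyset}\frac{t_c}{|U_c|}
 \sum_{\{i,j\}\subseteq U_c}\snorm{D_{ij}\gf}^2 .
\end{equation}
If $\gf$ is defined on $\Omega$, we regard $F_1(\gf)$ as a function of the
$p$-slice.

\begin{lemma}\label{Ldetour}
For every pair $p$ and every function $\gf$ on $\Omega$,
\begin{equation}\label{ldetour}
 \E F_1(\gf)\le72\sum_{q:\,q\cap p=\emptyset}w_q
 \bigl\lVert\ind{k_{pq}=1}Q_q\gf\bigr\rVert^2 .
\end{equation}
\end{lemma}

\begin{proof}
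A \emph{move} in $G$ is a triple $\sigma=(c,i,l)$ where $c\notin p$ is in the class
of $p$, $i\in U_c$, and $l$ is a free neighbour of $c$. If $x$ is the neighbour of
$i$ in $p$, we let $\sigma G$ be the graph obtained by replacing the edges $xi$ and
$cl$ by $xl$ and $ci$. In $\sigma G$, the vertex $i$ is a free neighbour of $c$, and
$U_c$ has become $(U_c\setminus\{i\})\cup\{l\}$. In particular, $|U_c|$ is
unchanged. Let
\[
 \Sigma:=\E\sum_{\sigma}\bigl(\gf(G)-\gf(\sigma G)\bigr)^2,
\]
summing over all moves in $G$.

Consider the moves with $\{i,l\}$ equal to a given pair $q$. They exist only when
$k_{pq}=1$. Fix a $q$-slice with $k_{pq}=1$; it determines $x$. For each $c$ there
is at most one such move in a given graph, and it is the transposition of the two
tokens $x$ and $c$ of $q$. This transposition preserves the uniform distribution
on the $q$-slice, and so the mean square change of $\gf$ under it is at most
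$4\snorm{Q_q\gf}^2$. There are at most $\nu_q\le d_i+d_l\le2w_q$ choices of $c$.
Hence
\begin{equation}\label{Sigma}
 \Sigma\le8\sum_{q:\,q\cap p=\emptyset}w_q
 \bigl\lVert\ind{k_{pq}=1}Q_q\gf\bigr\rVert^2 .
\end{equation}

Next, $|\Omega|\E F_1(\gf)$ is the sum of
$|U_c|^{-1}\bigl(\gf(G)-\gf(\tau_{ij}G)\bigr)^2$ over all tuples $(G,c,l,i,j)$ such
that, in $G$, $l$ is a free neighbour of $c$, $i\in U_c\setminus X$ and
$j\in U_c\cap X$. For such a tuple we may perform successively the three moves
\[
 (c,i,l),\qquad(c,j,i),\qquad(c,l,j).
\]
They transform the edges $ai,bj,cl$ into $al,bj,ci$, then into $al,bi,cj$, and
finally into $aj,bi,cl$. The result is $\tau_{ij}G$. Thus
$\bigl(\gf(G)-\gf(\tau_{ij}G)\bigr)^2$ is at most $3$ times the sum of the three
squared increments of $\gf$.

Fix $r\in\{1,2,3\}$, and suppose that we know the $r$th move and the graph $G'$ to
which it is applied. Then the tuple is determined by one further vertex, namely
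$j$, $l$ or $i$ for $r=1,2,3$, and this vertex belongs to $U_c(G')$. Hence there
are at most $|U_c(G')|=|U_c(G)|$ such tuples. It follows that
$\E F_1(\gf)\le9\Sigma$, and \eqref{Sigma} completes the proof.
\end{proof}

\section{Functions on a slice}\label{Sslice}

In this section we fix a pair $p$, a $p$-slice with $\gb\ge1$, and a function
$\gf$ on the slice with $\Es\gf=0$. Let $x_i:=\ind{i\in X}$ for $i\in W$. For
distinct $i,j\in W$, define
\begin{equation}\label{Rij}
 y_{ij}:=\Es(\gf\mid x_i\ne x_j),\qquad
 R_{ij}:=\tfrac14\snorm{D_{ij}\gf}^2-\pi y_{ij}^2,
\end{equation}
where $\pi>0$ is the probability that $x_i\ne x_j$, which does not depend on $i,j$.
For $U\subseteq W$, let
\[
 R(U):=\sum_{i\in U,\ j\in W\setminus U}R_{ij}.
\]
A single $R_{ij}$ may be negative, but the sum over a cut is not. When $\gb=1$, we
write $\gf(i)$ for the value of $\gf$ at $X=\{i\}$.

\begin{lemma}\label{Lcut}
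\begin{enumerate}
\item[(i)] $R(U)\ge0$ for every $U\subseteq W$.
\item[(ii)] If $\gb=1$, then $R(U)=\frac2\nu\bigl(\sum_{i\in U}\gf(i)\bigr)^2$.
\item[(iii)] If $\gb\ge2$, then
$R(\{i\})\ge\frac{\gb}{8\nu}\sum_{j\ne i}\snorm{D_{ij}\gf}^2$ for every $i\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gb=1$, then $\pi=2/\nu$ and $y_{ij}=(\gf(i)+\gf(j))/2$, so
$R_{ij}=-\frac2\nu\gf(i)\gf(j)$. Since $\sum_i\gf(i)=0$, this gives (ii), and thus
also (i).

Let $\gb\ge2$, so that $\alpha:=\nu-\gb\ge\gb$ and $\nu\ge4$. We may assume
$\emptyset\ne U\ne W$. We use the standard orthogonal decomposition of functions
on a slice into levels, see e.g.\ \cite{Filmus}. Level $k$ consists of the
polynomials in $(x_i)$ of degree at most $k$ that are orthogonal to all
polynomials of lower degree. Each level is invariant under permutations of $W$.
The components of $\gf$ in levels $1$ and $2$ have the form
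\[
 \gf^{(1)}=\sum_i\gam_ix_i,\qquad \gf^{(2)}=\sum_{\{i,j\}}\gam_{ij}x_ix_j,
\]
where $\sum_i\gam_i=0$, $\gam_{ij}=\gam_{ji}$, and $\sum_{j\ne i}\gam_{ij}=0$ for every
$i$. Let $\sum'$ denote summation over $i\in U$ and $j\in W\setminus U$, and put
\[
 S:=\frac1{4\pi}{\sum}'\snorm{D_{ij}\gf}^2,\qquad
 S_k:=\frac1{4\pi}{\sum}'\snorm{D_{ij}\gf^{(k)}}^2 .
\]
Since $D_{ij}$ preserves the levels, $S\ge S_1+S_2$. Since $\ind{x_i\ne x_j}$ is a
polynomial of degree $2$, we have $y_{ij}=y^{(1)}_{ij}+y^{(2)}_{ij}$, where
$y^{(k)}_{ij}:=\Es(\gf^{(k)}\mid x_i\ne x_j)$.

Given $(x_i,x_j)=(1,0)$ or $(0,1)$, the set $X\setminus\{i,j\}$ is a uniformly
random $(\gb-1)$-subset of the other $\nu-2$ tokens. It contains one given token
with probability $\rho_1:=(\gb-1)/(\nu-2)$, and two given tokens with probability
$\rho_2:=\rho_1(\gb-2)/(\nu-3)$. Let
\[
 \rho:=\rho_1-\rho_2=\frac{(\alpha-1)(\gb-1)}{(\nu-2)(\nu-3)},\qquad
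 \theta:=\frac{4(\alpha-1)(\gb-1)}{(\nu-2)^2}=1-(1-2\rho_1)^2 .
\]

For level $1$ we find $y^{(1)}_{ij}=(\frac12-\rho_1)(\gam_i+\gam_j)$ and
$S_1=\frac14\sum'(\gam_i-\gam_j)^2$. Furthermore,
$\sum'\gam_i\gam_j=-\bigl(\sum_{i\in U}\gam_i\bigr)^2\le0$. Hence
\begin{equation}\label{lev1}
 {\sum}'\bigl(y^{(1)}_{ij}\bigr)^2\le(1-\theta)S_1 .
\end{equation}

For level $2$, the vanishing row sums give $\sum_{k\ne i,j}\gam_{ik}=-\gam_{ij}$, and
the sum of $\gam_{kl}$ over the sets $\{k,l\}$ disjoint from $\{i,j\}$ equals
$\gam_{ij}$. Thus $y^{(2)}_{ij}=-\rho\gam_{ij}$. When $x_i\ne x_j$, we have
$D_{ij}\gf^{(2)}=\pm\sum_{k\ne i,j}(\gam_{ik}-\gam_{jk})x_k$, where the coefficients
add up to $0$. Therefore
\begin{equation}\label{S2}
 S_2=\frac\rho4{\sum}'\sum_{k\ne i,j}(\gam_{ik}-\gam_{jk})^2 .
\end{equation}
Fix $k\in U$ and expand the squares in \eqref{S2}. The cross terms add up to
\[
 -2\sum_{i\in U\setminus\{k\}}\gam_{ik}\sum_{j\notin U}\gam_{jk}
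 =2\Bigl(\sum_{j\notin U}\gam_{jk}\Bigr)^2 ,
\]
so this $k$ contributes at least $(|U|-1)\sum_{j\notin U}\gam_{jk}^2$ to the double
sum. In the same way, each $k\notin U$ contributes at least
\[
 (\nu-|U|-1)\sum_{i\in U}\gam_{ik}^2+2\Bigl(\sum_{i\in U}\gam_{ik}\Bigr)^2 .
\]
Hence $S_2\ge\frac14\rho\kappa\sum'\gam_{ij}^2$, where we may take $\kappa=\nu-2$ in
general and $\kappa=\nu$ when $|U|=1$. This yields
\begin{equation}\label{lev2}
 {\sum}'\bigl(y^{(2)}_{ij}\bigr)^2\le\theta' S_2,\qquad
 \theta':=\frac{4\rho}\kappa=\frac{\nu-2}{(\nu-3)\kappa}\,\theta .
\end{equation}

By \eqref{lev1}, \eqref{lev2}, the triangle inequality and the Cauchy--Schwarz
inequality,
\[
 {\sum}'y_{ij}^2\le\bigl(\sqrt{(1-\theta)S_1}+\sqrt{\theta'S_2}\bigr)^2
 \le(1-\theta+\theta')S .
\]
Consequently $R(U)=\pi\bigl(S-\sum'y_{ij}^2\bigr)\ge(\theta-\theta')\pi S$. Since
$\nu\ge4$, we always have $\theta'\le\theta$, which proves (i). If $|U|=1$, then
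$\theta'\le\theta/2$, because $\nu(\nu-3)\ge2(\nu-2)$. Finally
$\alpha-1\ge(\nu-2)/2$, so $\theta/2\ge(\gb-1)/(\nu-2)\ge\gb/(2\nu)$, which proves
(iii).
\end{proof}

Define
\begin{equation}\label{F2}
 F_2(\gf):=\sum_{\{i,j\}\subseteq W}\max(w_i,w_j)R_{ij}.
\end{equation}
We now use the form of the rates for the second time. Since
$\max(w_i,w_j)=\frac12(w_i+w_j)+\frac12|w_i-w_j|$, we have
\begin{equation}\label{F2cut}
 F_2(\gf)=\frac12\sum_{i\in W}w_iR(\{i\})+\frac12\int_0^\infty R(A_t)\,dt,
 \qquad A_t:=\{i\in W:w_i\le t\}.
\end{equation}
In particular, $F_2(\gf)\ge0$ by Lemma \ref{Lcut}.

The forms $F_1$ and $F_2$ complement each other: a token with few neighbours
belongs to most of the sets $U_c$, while a token with many neighbours has a large
weight.

\begin{lemma}\label{Lgain}
We have $\Es(\gL_p\gf^2)\le48\bigl(F_1(\gf)+F_2(\gf)\bigr)$.
\end{lemma}

\begin{proof}
Write $F:=F_1(\gf)+F_2(\gf)$ and $K:=K_p$. A token $i$ has $d_i-1$ neighbours
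outside $p$, and therefore
\begin{equation}\label{miss}
 |\{c:i\notin U_c\}|\le d_i\le w_i .
\end{equation}

\emph{Case 1: $\gb\ge2$.}
We use the spectral gap of the Bernoulli--Laplace model \cite{DS}: the smallest
non-zero eigenvalue of $\sum_{\{i,j\}}D_{ij}$ on the slice is $\nu$. Equivalently,
\begin{equation}\label{BL}
 \sum_{\{i,j\}\subseteq W}\snorm{D_{ij}\gf}^2\ge2\nu\snorm\gf^2 .
\end{equation}
By \eqref{F2cut} and Lemma \ref{Lcut},
\begin{equation}\label{star}
 F_2(\gf)\ge\frac\gb{16\nu}\sum_{\{i,j\}\subseteq W}(w_i+w_j)\snorm{D_{ij}\gf}^2 .
\end{equation}
By \eqref{miss} and \eqref{KN}, for any two tokens $i$ and $j$,
\[
 \sum_{c:\,\{i,j\}\subseteq U_c}t_c+\gb(w_i+w_j)\ge K .
\]
Since $|U_c|\le\nu$, it follows from \eqref{F1}, \eqref{star} and \eqref{BL} that
\begin{equation}\label{gainK}
 F\ge\frac K{16\nu}\sum_{\{i,j\}\subseteq W}\snorm{D_{ij}\gf}^2\ge\frac K8\snorm\gf^2 .
\end{equation}

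Next, fix $i\in W$. Since $\tau_{jk}=\tau_{ij}\tau_{ik}\tau_{ij}$ for distinct
$i,j,k$, we have
\[
 \snorm{D_{jk}\gf}^2\le\bigl(2\snorm{D_{ij}\gf}+\snorm{D_{ik}\gf}\bigr)^2
 \le5\bigl(\snorm{D_{ij}\gf}^2+\snorm{D_{ik}\gf}^2\bigr).
\]
Thus \eqref{BL} gives $\sum_{j\ne i}\snorm{D_{ij}\gf}^2\ge\frac25\snorm\gf^2$, and
\eqref{star} yields
\begin{equation}\label{gainw}
 F\ge\frac1{40}\cdot\frac\gb\nu\sum_{i\in W}w_i\,\snorm\gf^2 .
\end{equation}
The result follows from \eqref{gainK}, \eqref{gainw} and \eqref{gL}.

\emph{Case 2: $\gb=1$.}
Now $K$ is the number of $c$ with $t_c\ge1$. For $U\subseteq W$, let
\[
 V(U):=\min_{z\in\mathbb R}\sum_{i\in U}(\gf(i)-z)^2
 =\frac1{|U|}\sum_{\{i,j\}\subseteq U}(\gf(i)-\gf(j))^2 ,
\]
with $V(\emptyset)=0$. This is an increasing function of $U$. By \eqref{F1},
\eqref{F2cut} and Lemma \ref{Lcut}(ii),
\begin{equation}\label{Fone}
 \nu F=2\sum_ct_cV(U_c)+\sum_{i\in W}w_i\gf(i)^2
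 +\int_0^\infty\Bigl(\sum_{i\in A_t}\gf(i)\Bigr)^2dt .
\end{equation}
Suppose that $K>0$, and let $K/8\le t\le K/4$. By \eqref{miss}, any two elements of
$A_t$ lie together in $U_c$ for at least $K/2$ vertices $c$ with $t_c\ge1$. Hence
\[
 \sum_ct_cV(U_c)\ge\sum_ct_cV(U_c\cap A_t)\ge\frac K2V(A_t).
\]
Moreover, $\sum_{i\in A_t}\gf(i)^2\le V(A_t)+\bigl(\sum_{i\in A_t}\gf(i)\bigr)^2$, and
$K\le8w_i$ for $i\notin A_t$. Consequently,
\[
 K\sum_{i\in W}\gf(i)^2\le2\sum_ct_cV(U_c)
 +K\Bigl(\sum_{i\in A_t}\gf(i)\Bigr)^2+8\sum_{i\in W}w_i\gf(i)^2 .
\]
Averaging over $t\in[K/8,K/4]$ and using \eqref{Fone}, we obtain
$K\sum_i\gf(i)^2\le8\nu F$; this holds trivially also if $K=0$. By \eqref{Fone}
again,
\[
 \Es(\gL_p\gf^2)=\frac1\nu\sum_{i\in W}(K+w_i)\gf(i)^2\le9F.\qedhere
\]
\end{proof}

\section{The main lemma}\label{Smainlemma}

We can now collect the terms in \eqref{L2}.

\begin{lemma}\label{Lmain}
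For all admissible weights and every function $g$ on $\Omega$,
\begin{equation}\label{lmain}
 \sum_pw_p\E\bigl[\gL_p(Q_pg)^2\bigr]\le C_0\norm{Lg}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lint}, we may discard the terms in \eqref{L2} with
$p\cap q\ne\emptyset$. We apply Lemma \ref{Ldis} to the others. Since the sum is
over ordered $(p,q)$ and the coefficients $w_pw_q$ are symmetric, this gives
\[
 \norm{Lg}^2\ge\sum_pw_p\sum_{q:\,q\cap p=\emptyset}w_q
 \Bigl(\bigl\lVert\ind{k_{pq}=1}Q_q\gf_p\bigr\rVert^2
 +\tfrac14\norm{g-g\circ\tau}^2-\norm{y_{pq}}^2\Bigr),
\]
where $\tau$ depends on $p$ and $q$.

Fix $p$ and a $p$-slice. On this slice, $\gf_p$ has mean $0$ and differs from $g$
by a constant. The last two terms in the bracket get a contribution from the slice
only if $\gb\ge1$ and $q=\{i,j\}\subseteq W$, and then their conditional value is
$R_{ij}$ in \eqref{Rij}, with $\gf=\gf_p$. Conversely, any two tokens form a pair,
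also in the bipartite case. Thus, by \eqref{F2} and Lemma \ref{Ldetour},
\[
 \norm{Lg}^2\ge\sum_pw_p\E\Bigl[\tfrac1{72}F_1(\gf_p)+F_2(\gf_p)\Bigr],
\]
where $F_1$ and $F_2$ are $0$ on slices with $\gb=0$. Since $F_2\ge0$, Lemma
\ref{Lgain} gives \eqref{lmain} with $C_0=72\cdot48=3456$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{Spf}

\begin{proof}[Proof of Theorem \ref{T3}]
If $Lg=0$, then $\sum_pw_p\norm{Q_pg}^2=0$, so $g$ is invariant under all switchings
and is thus constant. Since $L$ is self-adjoint, there is therefore a function $g$
with $Lg=u-\E u$. The function $Q_pg$ is orthogonal to $z_p$, and it vanishes when
$\gb_p=0$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
 \Var u&=\ip{Lg,u}=\sum_pw_p\ip{Q_pg,u-z_p}\\
 &\le\Bigl(\sum_pw_p\E\bigl[\gL_p(Q_pg)^2\bigr]\Bigr)^{1/2}
 \Bigl(\sum_pw_p\E\Bigl[\frac{(u-z_p)^2}{\gL_p};\ \gb_p\ge1\Bigr]\Bigr)^{1/2}.
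\end{align*}
By Lemma \ref{Lmain}, the first factor is at most $(C_0\Var u)^{1/2}$, and
\eqref{t3} follows.
\end{proof}

A $1$-Lipschitz function has variance at most $\gb$ on a slice. To use
\eqref{t3}, we thus need to bound $\sum_pw_p\gb_p/N_p$. The next lemma is
deterministic, and it is the only place where a logarithm appears.

\begin{lemma}\label{Lcount}
For every $G\in\Omega$ and every vertex $a$, summing over the vertices $b>a$ in the
class of $a$,
\begin{equation}\label{lcount}
 \sum_{b>a}\frac{\gb_{ab}}{N_{ab}}\le5\log_2(2d_a).
\end{equation}
\end{lemma}

\begin{proof}
For $b>a$, the set $X_{ab}$ consists of the neighbours of $b$ that are neither
equal nor adjacent to $a$, and $\gb_{ab}\le d_b\le d_a$. Hence the vertices $b$ with
$\gb_{ab}\ge1$ are divided among at most $\log_2(2d_a)$ non-empty sets
\[
 \mathcal B=\{b>a:2^r\le\gb_{ab}<2^{r+1}\},\qquad r=0,1,\dots.
\]
We show that each of them contributes at most $5$ to \eqref{lcount}.

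Let $S:=\sum_{c\in\mathcal B}\gb_{ac}$ and fix $b\in\mathcal B$. Define $t_c$ with
respect to the pair $p=\{a,b\}$. The number $S$ counts the $(c,l)$ with
$c\in\mathcal B$ and $l\in X_{ac}$. For each of these, one of the following holds.
\begin{enumerate}
\item[(a)] $l\in X_{ab}$. There are at most $\sum_{l\in X_{ab}}d_l$ such $(c,l)$.
\item[(b)] $l$ is free. Then $c\ne b$. For $c\in\mathcal B\setminus\{b\}$ we have
$t_c\le\gb_{ac}<2\gb_{ab}$, and thus $t_c\le2\min(t_c,\gb_{ab})$. Hence there are at
most $2K_{ab}$ such $(c,l)$.
\item[(c)] $l=b$. Let $h_b$ be the number of such $(c,l)$.
\end{enumerate}
Therefore $S\le2N_{ab}+h_b$. Since $\sum_{b\in\mathcal B}h_b\le S$, at most one
$b\in\mathcal B$ has $h_b>S/2$, and for this $b$ we use $\gb_{ab}/N_{ab}\le1$. All
other $b\in\mathcal B$ have $N_{ab}\ge S/4$, and together they contribute at most
$4$.
\end{proof}

\begin{lemma}\label{Lexp}
Let $f$ be $1$-Lipschitz, let $\gl^2\gD\le1$, and let $u:=e^{\gl f/2}$. For every
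$p$-slice with $\gb\ge1$ there is a number $z$ such that
\begin{equation}\label{lexp}
 \Es\frac{(u-z)^2}{\gL_p}\le\gl^2\,\Es\frac{\gb u^2}{N_p}.
\end{equation}
\end{lemma}

\begin{proof}
If $\gb=1$, then $\gL_p=N_p$, and any two graphs in the slice differ by one
switching. With $z:=\Es u$, we have $|u-z|\le(e^{|\gl|/2}-1)u\le|\gl|u$, which gives
\eqref{lexp}.

Let $\gb\ge2$, so that $\gL_p=\Es N_p$. Put $h:=f-\Es f$ and $z:=e^{\gl\Es f/2}$.
Generate $X$ by drawing $\gb$ tokens one at a time. The conditional distributions
given two different outcomes of one draw are coupled by a transposition, so the
Doob martingale of $h$ has $\gb$ increments, each bounded by $1$. By the
Azuma--Hoeffding bound, $\Es e^{\gl h}\le e^{\gl^2\gb/2}$. Since also
$\Es e^{\gl h/2}\ge1$ and $\gl^2\gb\le1$,
\[
 \Es(u-z)^2=z^2\bigl(\Es e^{\gl h}-2\Es e^{\gl h/2}+1\bigr)
 \le z^2\bigl(e^{\gl^2\gb/2}-1\bigr)\le\gl^2\gb z^2 .
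\]
On the other hand, two applications of Jensen's inequality give
\[
 \Es\frac{u^2}{N_p}\ge\exp\bigl(\gl\Es f-\Es\log N_p\bigr)\ge\frac{z^2}{\gL_p},
\]
and \eqref{lexp} follows.
\end{proof}

\begin{lemma}\label{Ltail}
Suppose that $B\ge\gD$ and that, for some admissible weights,
\begin{equation}\label{B}
 \sum_p\frac{w_p\gb_p}{N_p}\le B\qquad\text{for every }G\in\Omega .
\end{equation}
Then every $1$-Lipschitz $f$ satisfies $\Var f\le C_0B$ and
\[
 \P\bigl(|f-\E f|\ge t\bigr)\le4\exp\Bigl(-\frac t{2\sqrt{C_0B}}\Bigr),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume $\E f=0$. Let $\Psi(\gl):=\E e^{\gl f}$. We apply Theorem \ref{T3} to
$u=e^{\gl f/2}$, with $z_p$ given by Lemma \ref{Lexp}. By \eqref{B}, this yields
\begin{equation}\label{Psi}
 \Psi(\gl)-\Psi(\gl/2)^2\le C_0B\gl^2\Psi(\gl),\qquad\gl^2\gD\le1 .
\end{equation}
Now let $\gl=\pm1/(2\sqrt{C_0B})$. Then \eqref{Psi} gives, for every $k\ge0$,
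\[
 \Psi(2^{-k}\gl)\le\bigl(1-4^{-k-1}\bigr)^{-1}\Psi(2^{-k-1}\gl)^2 .
\]
Since $\E f=0$, we have $\Psi(2^{-k}\gl)^{2^k}\to1$ as $k\to\infty$. Hence, by
iteration,
\[
 \log\Psi(\gl)\le-\sum_{k\ge0}2^k\log\bigl(1-4^{-k-1}\bigr)
 \le\frac43\sum_{k\ge0}2^k4^{-k-1}=\frac23 .
\]
Thus $\Psi(\gl)\le2$, and the tail bound follows by Markov's inequality.

For the variance, apply Theorem \ref{T3} with $u=f$ and $z_p=P_pf$. On a slice with
$\gb=1$ we have $|Q_pf|\le1$ and $\gL_p=N_p$. On a slice with $\gb\ge2$, the
martingale in the proof of Lemma \ref{Lexp} shows that $\Es(Q_pf)^2\le\gb$, while
$1/\gL_p\le\Es(1/N_p)$. Hence $\Var f\le C_0\E\sum_pw_p\gb_p/N_p\le C_0B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $w_v=d_v$. By Lemma \ref{Lcount}, \eqref{B} holds with $B=5H\ge\gD$, and Lemma
\ref{Ltail} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In each case we verify \eqref{B}, with some $B\ge\gD$, and apply Lemma \ref{Ltail}.

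(i): In the general case, take $w_v=n$ for all $v$. Then $N_p\ge n\gb_p$, so each
pair contributes at most $1$ to \eqref{B}, and we may take $B=n^2$. In the
bipartite case, take $w_v=n_2$ in the first class and $w_v=n_1$ in the second. A
pair in the first class has $N_p\ge n_1\gb_p$ and contributes at most $n_2/n_1$, and
symmetrically for the second class. Thus we may take $B=n_1n_2$.

(ii): Take $w_v=\gD$ for all $v$. A pair $p$ has at least $\max(n-2-2\gD,0)$ free
vertices, and $\sum_ct_c$ is the sum of their degrees. Since $t_c\le\gD$ and
$\gb_p\le\gD$, we have $\min(t_c,\gb_p)\ge t_c\gb_p/\gD$. Hence
\[
 N_p\ge\gb_p\Bigl(\gD+\frac\delta\gD\max(n-2-2\gD,0)\Bigr)\ge\frac{\gb_p\,\delta n}{4\gD}.
\]
There are fewer than $n^2/2$ pairs, so we may take $B=2n\gD^2/\delta$.
\end{proof}

\section{Open problems}\label{Sopen}

Theorem \ref{T1} falls short of the inequality for the configuration model in two
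respects: it has a logarithmic factor, and the tails are exponential rather than
Gaussian. We know no example where either loss is real.

\begin{problem}
Is there an absolute constant $c>0$ such that
$\P(|f-\E f|\ge t)\le2e^{-ct^2/m}$ for every degree sequence and every
$1$-Lipschitz $f$?
\end{problem}

With the order of the fluctuations under control, it is natural to ask whether
asymptotic normality also needs no conditions on the degrees. The simplest case is
the following.

\begin{problem}
Consider any sequence of degree sequences, and statistics $\sum_ea_eI_e$ with
$|a_e|\le1$, where $I_e$ are the edge indicators. If their variances tend to
infinity, must they be asymptotically normal?
\end{problem}

\end{document}
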